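# A short proof of the Marano–Mosconi theorem on fractional Hardy–Sobolev optimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marano and Mosconi proved that optimizers of the fractional Hardy–Sobolev inequality exist, decay like $|x|^{-(N-ps)/(p-1)}$, and have finite $W^{s,\gamma}$ seminorm for $N(p-1)/(N-s)<\gamma\le p$. We give a short elementary proof of the whole theorem. The Euler–Lagrange equation is tested only with $\min\{u,t\}$, $(u-t)_+$ and a cutoff function. The proof uses no concentration-compactness, Moser iteration, barriers, comparison principle, regularity theory or Besov spaces.

## 1. Introduction

Fix $N\ge1$, $0<s<1<p$ and $0\le\alpha<ps<N$. Put
$$
q=\frac{p(N-\alpha)}{N-ps}>p,\qquad b=\frac{N-ps}{p-1},\qquad \gamma_0=\frac{N(p-1)}{N-s}=\frac{N}{b+s}.
$$
For measurable $v:\mathbb R^N\to\mathbb R$ and $\gamma>0$, write $\delta v(x,y)=v(x)-v(y)$, $d\mu=|x|^{-\alpha}dx$, and
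$$
[v]_{s,\gamma}^\gamma=\iint\frac{|\delta v|^\gamma}{|x-y|^{N+s\gamma}}\,dx\,dy,\qquad [v]=[v]_{s,p},\qquad \|v\|^q=\int|v|^q\,d\mu .
$$
The space $X=\dot W^{s,p}(\mathbb R^N)$ consists of those $v$ with $[v]<\infty$ and $|\{|v|>t\}|<\infty$ for all $t>0$. For $\lambda>0$ let
$$
I_\lambda=\inf\{[v]^p:\ v\in X,\ \|v\|^q=\lambda\}.
$$

**Theorem** (Marano–Mosconi [MM, Theorem 1.1]).

(i) *The infimum $I_\lambda$ is attained.*

(ii) *Every minimizer $u$ has constant sign and is radially monotone about some point, which is the origin if $\alpha>0$. For some $C=C(N,p,s,\alpha,u)$,*
$$
C^{-1}(1+|x|)^{-b}\le|u(x)|\le C(1+|x|)^{-b}\qquad\text{on }\mathbb R^N. \tag{1}
$$
*Moreover,*
$$
[u]_{s,\gamma}<\infty\qquad\text{for all }\gamma\in(\gamma_0,p]. \tag{2}
$$

(iii) *Estimates (1) and (2) also hold for*
$$
U(x)=(1+|x|^a)^{-b/a},\qquad a=\frac{p-\alpha/s}{p-1},
$$
*and hence for its translates, dilates and nonzero multiples.*

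In particular, $|u(x)|$ is comparable to $|x|^{-b}$ for $|x|\ge1$, which is the form stated in [MM]. The range in (2) may contain exponents $\gamma<1$.

### Earlier proofs

For $\alpha=0$, estimate (1) is due to Brasco, Mosconi and Squassina [BMS], who also proved that $|x|^bu(x)$ has a limit at infinity. The proof of the full theorem in [MM] runs as follows.

- Existence comes from concentration-compactness, with nonlocal cutoff estimates.
- Boundedness comes from an integrability bootstrap and Moser iteration. A separate argument gives $u^{q-1}\in L^1(\mu)$ and hence the upper decay bound.
- The lower bound is obtained by the method of [BMS]. It uses the fundamental solution of the fractional $p$-Laplacian, a barrier, a comparison principle in exterior domains, and continuity and positivity of $u$.
- Statement (2), the main novelty of [MM], uses a higher differentiability theorem in Besov spaces, proved separately for $p\ge2$ and $p<2$, and an interpolation inequality. These get around the fact that $W^{s,p}(B_1)\not\subset W^{s,\gamma}(B_1)$ for $1\le\gamma<p$ [MS].

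Later decay results for related equations use Wolff potential estimates [CPT], or De Giorgi iteration and barriers [LSW]. I know of no other proof of (2).

### What is new

The contribution is the proof, which has three main simplifications.

1. **Statement (2) needs no regularity theory.** Monotonicity alone controls the differences of a bounded function in $L^1$. This restores the missing embedding for radially monotone functions (Lemma 3).
2. **The lower bound needs no barrier.** It follows by testing with a cutoff at scale $Kr$ and splitting $u$ at the height $u(r)$ (Section 4).
3. **One scalar function gives both boundedness and the upper decay bound.** The function $t\mapsto\int u^{q-1}\min\{u,t\}\,d\mu$ satisfies two differential inequalities that integrate explicitly (Lemma 2).

Several ideas are borrowed. Existence follows Lieb's rearrangement method [L]. For the local $p$-Laplacian, Vétois [V] used a differential inequality for truncations at small heights. He also used a cutoff test, combined with Harnack's inequality, for the lower bound. Proving boundedness through a differential inequality for integrals of $(u-t)_+$ is classical [LU, Chapter 2]. A dyadic decomposition for (2) appears in [MM].

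### Results used without proof

Call $v$ *symmetric decreasing* if it is a nonnegative nonincreasing function of $r=|x|$ that tends to $0$ at infinity. We then write $v(r)$ for its profile and set $v(0)=v(0+)$. Let $v^*$ be the symmetric decreasing rearrangement of $|v|$. We quote only the following standard facts.

- **Rearrangement of the seminorm** ([AL, Theorem 9.2], [FS, Theorem A.1]). For $v\in X$ we have $[v^*]\le[v]$. Equality implies that $v$ or $-v$ is a translate of $v^*$.
- **Rearrangement of the norm** ([LL, Theorem 3.4]). We have $\|v\|\le\|v^*\|$. If $\alpha>0$ and $\|v\|=\|v^*\|<\infty$, then $|v|=v^*$.
- **Helly's theorem.** A pointwise bounded sequence of nonincreasing functions on $(0,\infty)$ has a pointwise convergent subsequence.
- **The Brezis–Lieb lemma** [BL]. If $1\le m<\infty$, $(f_n)$ is bounded in $L^m$ of a measure space, and $f_n\to f$ a.e., then $\int|f_n|^m-\int|f_n-f|^m\to\int|f|^m$.

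The two rearrangement facts are used in the same way in [MM].

By homogeneity we take $\lambda=1$, and we write $S=I_1$. Conjugate exponents are denoted by $p'$ and $q'$. Positive constants $c,C$ may change from line to line. From Section 3 on they may depend on $u$ and $\gamma$.

## 2. Existence and symmetry

Let $\beta=(N-ps)/p$. For symmetric decreasing $v$, put $M(v)=\sup_{r>0}r^\beta v(r)$.

**Lemma 1.** *If $v\in X$ is symmetric decreasing, then $M(v)\le C[v]$ and $\|v\|^q\le C\,M(v)^{q-p}[v]^p$.*

*Proof.* We first prove Hardy's inequality for $v$. Let $H(v)^p=\int v^p|x|^{-ps}dx$ and $f(x)=v(x)-v(2x)\ge0$. Since $\delta v(x,y)\ge f(x)$ for $|y|\ge2|x|$, integration over these pairs gives $[v]\ge cH(f)$. Since $v=\sum_{k\ge0}f(2^k\cdot)$, Minkowski's inequality gives
$$
H(v)\le\sum_{k\ge0}2^{-k\beta}H(f)\le C[v].
$$
The two claims now follow from $H(v)^p\ge v(r)^p\int_{B_r}|x|^{-ps}dx=c\,(r^\beta v(r))^p$ and
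$$
\|v\|^q=\int\big(|x|^\beta v\big)^{q-p}\,\frac{v^p}{|x|^{ps}}\,dx\le M(v)^{q-p}H(v)^p.\qquad\square
$$

By Lemma 1 and rearrangement, $S>0$. By the definition of $S$,
$$
S\|v\|^p\le[v]^p\qquad\text{for all }v\in X. \tag{3}
$$

Take symmetric decreasing $v_n$ with $\|v_n\|=1$ and $[v_n]^p\to S$. Lemma 1 gives $2c\le M(v_n)\le C$. The dilations $v\mapsto r^\beta v(r\,\cdot)$ preserve $[v]$, $\|v\|$ and $M(v)$, so we may assume that $v_n(1)\ge c$.

By Helly's theorem, a subsequence converges pointwise off the origin to a symmetric decreasing function $u\le C|x|^{-\beta}$ with $u\ge c$ on $B_1$. By Fatou's lemma, $u\in X$ and $\ell:=\|u\|^q\in(0,1]$. Apply the Brezis–Lieb lemma to $\delta v_n$ and to $v_n$, and use (3):
$$
S=[u]^p+\lim_n\,[v_n-u]^p\ge S\big(\ell^{p/q}+(1-\ell)^{p/q}\big).
$$
Since $p<q$, this forces $\ell=1$. As $[u]^p\le S$, the function $u$ is a minimizer. This proves (i).

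Now let $u$ be any minimizer. Then
$$
S=[u]^p\ge[u^*]^p\ge S\|u^*\|^p\ge S,
$$
so equality holds in both rearrangement inequalities. Hence $u$ or $-u$ is a translate of $u^*$, and $|u|=u^*$ if $\alpha>0$. This proves the first sentence of (ii).

Statements (1) and (2) are unaffected by translations and changes of sign. So **from now on $u$ is a symmetric decreasing minimizer with $\|u\|=1$.**

## 3. The energy of the truncations

Write $d\nu=|x-y|^{-N-ps}dx\,dy$. For $\varphi\in X$, the function $\varepsilon\mapsto[u+\varepsilon\varphi]^p-S\|u+\varepsilon\varphi\|^p$ has a minimum at $0$. Therefore
$$
\iint|\delta u|^{p-2}\,\delta u\,\delta\varphi\,d\nu=S\int u^{q-1}\varphi\,d\mu. \tag{4}
$$
For $t>0$, split $u=u_t+w_t$, where
$$
u_t=\min\{u,t\},\qquad w_t=(u-t)_+ .
$$

**Lemma 2.** *The function $u$ is bounded, and*
$$
[u_t]^p\le Ct\qquad\text{for all }t>0. \tag{5}
$$

*Proof.* Put
$$
g(t)=\int u^{q-1}u_t\,d\mu,\qquad h(t)=1-g(t)=\int u^{q-1}w_t\,d\mu .
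$$
Then $0<g\le1$, and $g(0+)=0$ by dominated convergence. The function $g$ is concave, hence locally Lipschitz on $(0,\infty)$, and $g'(t)=\int_{\{u>t\}}u^{q-1}d\mu$ for a.e. $t$. Thus, for a.e. $t$,
$$
g-tg'=\int_{\{u\le t\}}u^q\,d\mu,\qquad h-th'=\int_{\{u>t\}}u^q\,d\mu. \tag{6}
$$
Both $\delta u_t$ and $\delta w_t$ lie between $0$ and $\delta u$. Testing (4) with $u_t$ and $w_t$ and using (3), we therefore get
$$
S\|u_t\|^p\le[u_t]^p\le Sg(t),\qquad S\|w_t\|^p\le[w_t]^p\le Sh(t). \tag{7}
$$

*Proof of (5).* Let $\kappa=q/p-1>0$. By (6) and (7), $g-tg'\le\|u_t\|^q\le g^{1+\kappa}$. Hence
$$
\frac{d}{dt}\Big(t^\kappa(g^{-\kappa}-1)\Big)=\kappa t^{\kappa-1}\Big(\frac{g-tg'}{g^{1+\kappa}}-1\Big)\le0 .
$$
Choose $t_0$ with $g(t_0)<1$. For $t\le t_0$ we obtain
$$
(t/g(t))^\kappa\ge t_0^\kappa\big(g(t_0)^{-\kappa}-1\big)>0 .
$$
For $t\ge t_0$ we have $g(t)\le1\le t/t_0$. So $g(t)\le Ct$ for all $t$, and (5) follows from (7).

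*Proof of boundedness.* Suppose that $u$ is unbounded, so that $0<h(t)<1$ for all $t$. Hölder's inequality, (6) and (7) give
$$
h\le\|w_t\|\Big(\int_{\{u>t\}}u^q\,d\mu\Big)^{1/q'}\le h^{1/p}(h-th')^{1/q'}.
$$
That is, $h-th'\ge h^{1-\sigma}$, where $\sigma=1-q'/p'>0$. Hence
$$
\frac{d}{dt}\Big(t^{-\sigma}(1-h^\sigma)\Big)=\sigma t^{-\sigma-1}\Big(\frac{h-th'}{h^{1-\sigma}}-1\Big)\ge0 .
$$
So $t^{-\sigma}(1-h^\sigma)$ is positive and nondecreasing. But it tends to $0$ as $t\to\infty$, a contradiction. $\square$

## 4. Proof of the pointwise bounds (1)

Fix $r>0$ and put $t=u(r)$. Then $u_t=t$ on $B_r$, and $w_t=0$ outside $B_r$. We need not exclude $t=0$, since (5) is then trivial.

**Upper bound.** Since $\mu(B_r)^{p/q}=c\,r^{N-ps}$, inequalities (3) and (5) give $c\,t^pr^{N-ps}\le\|u_t\|^p\le Ct$. Thus
$$
u(r)\le Cr^{-b}\qquad\text{for all }r>0. \tag{8}
$$
As $u$ is bounded, the upper bound in (1) follows.

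**Lower bound.** Let $r\ge1$ and $R=Kr$, where $K\ge2$ will be chosen below. The constants $C$ in this argument do not depend on $r$ or $K$.

Let $\varphi(x)=\min\{1,(2-|x|/R)_+\}$. Then $\varphi\in X$, $\varphi=1$ on $B_R$, and $[\varphi]=CR^{(N-ps)/p}=CR^{b/p'}$ by scaling. Testing (4) with $\varphi$ gives
$$
0<c_0:=S\int_{B_1}u^{q-1}d\mu\le2^{p-1}\iint\big(|\delta u_t|^{p-1}+|\delta w_t|^{p-1}\big)\,|\delta\varphi|\,d\nu .
$$
By Hölder's inequality and (5),
$$
\iint|\delta u_t|^{p-1}|\delta\varphi|\,d\nu\le[u_t]^{p-1}[\varphi]\le C\,(tR^b)^{1/p'}.
$$
The product $|\delta w_t|^{p-1}|\delta\varphi|$ vanishes unless one of the two points lies in $B_r$ and the other lies outside $B_R$. Such points are at least $R/2$ apart. By (8),
$$
\iint|\delta w_t|^{p-1}|\delta\varphi|\,d\nu\le\frac{C}{R^{ps}}\int_{B_r}u^{p-1}dx\le\frac{C}{R^{ps}}\int_{B_r}|x|^{ps-N}dx\le CK^{-ps}.
$$
Altogether,
$$
c_0\le C\big(K^b\,r^bu(r)\big)^{1/p'}+CK^{-ps}.
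$$
Fix $K$ so large that the last term is at most $c_0/2$. Then $u(r)\ge cr^{-b}$ for all $r\ge1$. Since $u\ge u(1)$ on $B_1$, the lower bound in (1) follows.

## 5. Proof of the seminorm bound (2)

**Lemma 3.** *Let $0<\gamma\le p$ and $A>0$. If $v$ is symmetric decreasing, $v\le A$ and $[v]\le A$, then*
$$
J(\gamma):=\iint_{|x|<1,\ |y|\ge|x|}\frac{|\delta v|^\gamma}{|x-y|^{N+s\gamma}}\,dx\,dy\le C(N,s,\gamma)\,A^\gamma .
$$

*Proof.* By homogeneity, assume $A=1$. Let $\theta=\min\{\gamma,1\}$. Since $\theta\le\gamma\le p$, we have $z^\gamma\le z^\theta+z^p$ for all $z\ge0$. Taking $z=|\delta v|/|x-y|^s$ gives
$$
J(\gamma)\le J(\theta)+J(p)\le J(\theta)+1 .
$$
It remains to bound $J(\theta)$. For $\rho>0$,
$$
\int_0^1\big(v(r)-v(r+\rho)\big)\,dr=\int_0^\rho v(r)\,dr-\int_1^{1+\rho}v(r)\,dr\le\rho ,
$$
and the left side is also at most $1$. Its integrand is nonnegative and $\theta\le1$, so Jensen's inequality gives
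$$
\int_0^1\big(v(r)-v(r+\rho)\big)^\theta\,dr\le\min\{1,\rho\}^\theta .
$$
If $y=x+\xi$ and $|y|\ge|x|$, then $0\le\delta v(x,y)\le v(|x|)-v(|x|+|\xi|)$. Using polar coordinates in $x$, with $r^{N-1}\le1$, we conclude that
$$
J(\theta)\le N|B_1|\int_{\mathbb R^N}\frac{\min\{1,|\xi|\}^\theta}{|\xi|^{N+s\theta}}\,d\xi .
$$
This integral is finite because $0<s<1$. $\square$

Let $\gamma_0<\gamma\le p$. By symmetry, $[u]_{s,\gamma}^\gamma$ is twice the integral over $\{|y|\ge|x|\}$. The part where $|x|<1$ is finite by Lemma 3, because $u$ is bounded.

For $R=2,4,8,\dots$, put $t=u(R/2)$ and $v(x)=R^bu_t(Rx)$. By (8) and (5),
$$
v\le R^bt\le C,\qquad [v]^p=R^{bp-(N-ps)}[u_t]^p=R^b[u_t]^p\le C,
$$
uniformly in $R$. Since $u=u_t$ outside $B_{R/2}$, a change of variables and Lemma 3 give
$$
\iint_{R/2\le|x|<R,\ |y|\ge|x|}\frac{|\delta u|^\gamma}{|x-y|^{N+s\gamma}}\,dx\,dy\le C\,R^{N-(b+s)\gamma}.
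$$
The exponent is negative because $\gamma>\gamma_0=N/(b+s)$. Summing over $R$ proves (2) and completes the proof of (ii).

## 6. The function $U$

Since $a>0$, estimate (1) is clear for $U$. For (2) we use a standard direct estimate; compare [LSW, Lemma 2.1] for $\gamma=p$. We have
$$
0\le-U'(r)=\frac{b\,r^{a-1}}{1+r^a}\,U(r)\le\frac{b\,U(r)}{r}.
$$
Hence, for $|y|\ge|x|>0$,
$$
0\le U(x)-U(y)\le U(x)\min\Big\{1,\frac{b\,|x-y|}{|x|}\Big\}.
$$
Integrating first in $y$ gives
$$
[U]_{s,\gamma}^\gamma\le C\int_{\mathbb R^N}\frac{U(x)^\gamma}{|x|^{s\gamma}}\,dx .
$$
For $\gamma\in(\gamma_0,p]$, this integral converges at the origin because $s\gamma\le ps<N$. It converges at infinity because $(b+s)\gamma>N$. This proves (iii) and completes the proof of the theorem. $\blacksquare$
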